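\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mc}{\operatorname{H}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A fixed point solution of the Plateau problem]{A fixed point solution of
the Plateau problem for marginally outer trapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in all dimensions, of Eichmair's existence theorem for
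marginally outer trapped surfaces with prescribed boundary. Jang's equation is
not used. We replace the unknown normal in the lower order term by a vector
field, which turns the problem into a convex minimization, and we use Kakutani's
fixed point theorem to match this field with the normal of a minimizer.
\end{abstract}

\maketitle

\section{Introduction}

An initial data set $(M^n,g,p)$ consists of a complete oriented Riemannian
manifold of dimension $n\ge2$ and a symmetric $(0,2)$-tensor $p$, all smooth. A
hypersurface $\Sigma\subset M$ with unit normal $\nu$ is \emph{marginally outer
trapped} if
\begin{equation}\label{eq:mots}
\mc_\Sigma+\tr_\Sigma p=0,
\end{equation}
where $\mc_\Sigma=\div_\Sigma\nu$ and $\tr_\Sigma p=\tr_gp-p(\nu,\nu)$. In
general relativity such surfaces signal the presence of a black hole. Because the
second term in \eqref{eq:mots} depends on $\nu$, there is in general no known
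functional whose minimizers solve the equation.

The existence theory has therefore been built on Jang's equation. R.~Schoen and
S.-T.~Yau \cite{SY} found that solutions of a regularization of that equation
blow up along marginally outer trapped surfaces, and Schoen suggested provoking
such a blow-up. L.~Andersson and J.~Metzger \cite{AM} constructed closed surfaces
in this way. M.~Eichmair \cite{E} brought in the Perron method and the theory of
almost minimizing boundaries, and he solved the Plateau problem. The purpose of
this paper is to give a simpler proof of his theorem.

\begin{theorem}[Eichmair, Theorem 1.1 in \cite{E}]\label{thm:main}
Let $\Omega$ be a bounded open subset of an initial data set $(M^n,g,p)$, with
smooth boundary and outward unit normal $N$. Let
$\Gamma^{n-2}\subset\partial\Omega$ be a smooth closed embedded submanifold such
that $\partial\Omega\setminus\Gamma$ is the disjoint union of two non-empty
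relatively open sets $\partial_1\Omega$, $\partial_2\Omega$ with common boundary
$\Gamma$. With $\mc_{\partial\Omega}=\div_{\partial\Omega}N$, suppose that
\begin{equation}\label{eq:barrier}
\sigma:=\begin{cases}
\mc_{\partial\Omega}+\tr_{\partial\Omega}p&\text{on }\partial_1\Omega,\\
\mc_{\partial\Omega}-\tr_{\partial\Omega}p&\text{on }\partial_2\Omega
\end{cases}
\qquad\text{is positive.}
\end{equation}
Then there is an open set $E\subset\Omega$ of finite perimeter whose relative
boundary $\Sigma=\Omega\cap\partial E$, oriented by the outward normal $\nu$ of
$E$, has the following properties.
\begin{enumerate}
\item[(a)] $\Sigma$ is homologous to $\partial_1\Omega$. It is $C$-almost
minimizing with $C=(n-1)|p|_{\mathcal C(\bar\Omega)}$, that is,
\begin{equation}\label{eq:almost}
|D\chi_E|(\Omega)\le|D\chi_G|(\Omega)+C\vol(E\Delta G)
\quad\text{whenever }E\Delta G\subset\subset\Omega.
\end{equation}
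\item[(b)] Equation \eqref{eq:mots} holds distributionally: for every smooth
vector field $X$ with compact support in $M\setminus\Gamma$,
\[
\int_\Sigma\big(\div_\Sigma X+(\tr_\Sigma p)\la X,\nu\ra\big)\,d\Hm=0.
\]
\item[(c)] $\bar\Sigma\cap\partial\Omega=\Gamma$, and near $\Gamma$ the set
$\bar\Sigma$ is a smooth hypersurface with boundary $\Gamma$.
\item[(d)] $\Sigma$ is smooth and embedded outside a compact subset of $\Omega$
that has Hausdorff dimension at most $n-8$ and is empty if $n\le7$.
\end{enumerate}
\end{theorem}

Here $|p|_{\mathcal C(\bar\Omega)}$ is the largest absolute value of an
eigenvalue of $p$ on $\bar\Omega$. The constant given with the theorem in
\cite{E} is $2n|p|_{\mathcal C(\bar\Omega)}$. We do not need the inequalities
\eqref{eq:barrier} to remain strict on $\Gamma$. We also allow
$\Gamma=\emptyset$, which gives the existence of closed surfaces as in
\cite[Theorem 3.1]{E}. Stability of the solutions, which is discussed in \cite{E}
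and \cite{EM}, is not part of the theorem and is not addressed here.

The idea is the following. For $\xi\in TM$ put
\[
q(\xi)=|\xi|^2\tr_gp-p(\xi,\xi),
\]
so that \eqref{eq:mots} reads $\mc_\Sigma+q(\nu)=0$. If $Y$ is a fixed vector
field, then the \emph{frozen} equation $\mc_\Sigma+q(Y)=0$ is variational. It can
be approached by minimizing the convex functional $\int|Du|+\int q(Y)u$ over
functions $0\le u\le1$ and passing to a level set. Conversely, if $u$ is fixed,
then a field $|Y|\le1$ is close to the normal of the level sets of $u$ when it
nearly maximizes the linear functional $\int u\div Y$. If $Y$ is confined to a
finite dimensional compact convex set, Kakutani's theorem solves both problems
at once. As this set grows, the minimizers subconverge with no loss of total
variation. This forces the difference between $Y$ and the normal to tend to zero
in $L^2$, and the frozen equation turns into \eqref{eq:mots}.

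The only earlier proof of Theorem \ref{thm:main} that we know is the one in
\cite{E}; see \cite{AEM} for a survey and \cite{EM} for a refinement. It requires
gradient estimates and local solvability for the regularized Jang equation, sub
and super solutions adapted to $\Gamma$, the Perron method, a Harnack principle
for limits of graphs in $M\times\mathbb R$, and a separate regularity argument
for $n=7$. The fixed point argument replaces all of these. Like \cite{E}, we
quote Allard's theorems, the interior regularity of almost minimizing boundaries,
and Schauder theory. We need them only at the end, for a single surface that is
already known to be a weak solution.

Several ideas are borrowed. Lemma \ref{lem:equilibrium} is J.~Nash's argument
\cite{Nash} for the existence of an equilibrium in a game. Functionals of the
form area plus bulk energy, with $\tr_\Sigma p$ frozen, appear in the work of
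K.~Moore \cite{Moore} and of T.~Bourni and Moore \cite{BM} on null mean curvature
flows, where existence comes from equations of Jang type. The passage from
minimizing functions to their level sets goes back at least to \cite{BDG}. In
Lemma \ref{lem:density}, the splitting of a tangent cone into half-planes is a
variant of \cite[\S5]{AllardB}, and the way the half-planes are counted is taken
from \cite[\S4]{E}.

Section \ref{sec:frozen} contains three elementary lemmas on the frozen problem.
We construct a weak solution in Section \ref{sec:fixed} and show that it is
regular in Section \ref{sec:plateau}. The regularity theorems that we quote are
stated in Appendix \ref{sec:gmt}.

\section{Compactness, level sets, and first variation for the frozen problem}
\label{sec:frozen}

We use the basic theory of $BV$ functions and sets of finite perimeter as in
\cite{AFP,Maggi}, and we identify sets with their characteristic functions. Let
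$C$ be as in Theorem \ref{thm:main}, so that $|q(\xi)|\le C$ for all vectors
$|\xi|\le1$ over $\bar\Omega$. Let $d$ be the signed distance to
$\partial\Omega$, positive in $\Omega$. For a unit vector $\nu$ write
$\div_\nu X=\div X-\la\nabla_\nu X,\nu\ra$.

To impose the boundary condition we attach thin collars to $\Omega$. Fix a small
$\delta>0$ and let
\[
U_i=\{\exp_x(sN):x\in\partial_i\Omega,\ 0\le s<\delta\},\qquad
W=\Omega\cup U_1\cup U_2.
\]
The set $W$ is open, and $W\cap\bar\Omega=\bar\Omega\setminus\Gamma$. Let $\cY$
be the set of smooth vector fields $Y$ with compact support in $W$ and $|Y|\le1$.

\begin{definition}
A function $u\in BV(W)$ is admissible if $0\le u\le1$, $u=0$ on $U_1$, and $u=1$
on $U_2$, almost everywhere. For such $u$ and for $Y\in\cY$ let
\[
P(u)=|Du|(W),\qquad J_Y(u)=P(u)+\int_Wq(Y)\,u,\qquad
\cD(u,Y)=P(u)-\int_Wu\div Y.
\]
A minimizer of $J_Y$ is a minimizer among all admissible functions.
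\end{definition}

By the definition of total variation,
\begin{equation}\label{eq:inf}
\inf_{Y\in\cY}\cD(u,Y)=0.
\end{equation}
For an admissible set $E$, let $\mu_E$ be the restriction of $\Hm$ to the reduced
boundary $W\cap\partial^*E$, and let $\nu_E$ be the outward unit normal. The
measure $\mu_E$ is concentrated on $\bar\Omega\setminus\Gamma$. By the divergence
theorem and $|Y|\le1$,
\begin{equation}\label{eq:defect}
\cD(E,Y)=\int(1-\la Y,\nu_E\ra)\,d\mu_E\ge\frac12\int|Y-\nu_E|^2\,d\mu_E.
\end{equation}

Let $\cF$ be the class of admissible $u$ such that
\begin{equation}\label{eq:F}
P(u)\le P(v)+C\|u-v\|_{L^1}\quad\text{for every admissible }v.
\end{equation}
Every minimizer of every $J_Y$ lies in $\cF$. Taking $v=U_2$ shows that $\cF$ is
contained in
\[
\cK=\{u\text{ admissible}:P(u)\le\Hm(\partial_2\Omega)+C\vol(\Omega)\}.
\]
The set $\cK$ is convex. It is compact in $L^1(W)$, by the compactness theorem
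for $BV(\Omega)$ and the lower semicontinuity of $P$.

\begin{lemma}[Compactness]\label{lem:compact}
Every sequence in $\cF$ has a subsequence $u_k$ that converges in $L^1$ to some
$u\in\cF$, with
\begin{equation}\label{eq:strict}
P(u_k)\to P(u)\quad\text{and}\quad\cD(u_k,Z)\to\cD(u,Z)\text{ for each }Z\in\cY.
\end{equation}
If the $u_k$ are sets $E_k$, then $u$ is a set $E$, and for every smooth
$f:TM\to\mathbb R$,
\begin{equation}\label{eq:resh}
\int f(\nu_{E_k})\,d\mu_{E_k}\to\int f(\nu_E)\,d\mu_E.
\end{equation}
\end{lemma}

\begin{proof}
Choose a subsequence converging to some $u\in\cK$. Inequality \eqref{eq:F} for
$u_k$ with $v=u$ gives $\limsup P(u_k)\le P(u)$. Together with lower
semicontinuity, this proves \eqref{eq:strict} and shows that $u\in\cF$.

An $L^1$ limit of sets is a set. Statement \eqref{eq:resh} is a case of
Reshetnyak's continuity theorem, and we recall the argument. There is $c=c(f)$
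such that $|f(\nu)-f(\xi)\la\xi,\nu\ra|\le c|\xi-\nu|$ whenever $|\nu|=1$ and
$|\xi|\le1$ at a point of $\bar\Omega$. By \eqref{eq:defect}, for each admissible
set $G$ and each $Z\in\cY$,
\[
\Big|\int f(\nu_G)\,d\mu_G-\int_G\div\big(f(Z)Z\big)\Big|
\le c\sqrt{2P(G)\cD(G,Z)}.
\]
Apply this to $G=E_k$ and to $G=E$. The integrals of $\div(f(Z)Z)$ converge, so
the two sides of \eqref{eq:resh} differ in the limit by at most
$2c\sqrt{2P(E)\cD(E,Z)}$. This is arbitrarily small by \eqref{eq:inf}.
\end{proof}

\begin{lemma}[Level sets]\label{lem:level}
If $u$ minimizes $J_Y$, then some admissible set $E$ minimizes $J_Y$ and
satisfies $\cD(E,Y)\le\cD(u,Y)$.
\end{lemma}

\begin{proof}
The sets $E_t=\{u>t\}$ are admissible for almost every $t\in(0,1)$. The coarea
formula and Fubini's theorem give
\[
J_Y(u)=\int_0^1J_Y(E_t)\,dt,\qquad\cD(u,Y)=\int_0^1\cD(E_t,Y)\,dt.
\]
By the first identity, almost every $E_t$ is a minimizer. By the second,
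$\cD(E_t,Y)\le\cD(u,Y)$ for a set of $t$ of positive measure.
\end{proof}

We call a smooth vector field $X$ \emph{inward} if it has compact support in
$M\setminus\Gamma$ and $\la X,N\ra\le0$ on $\partial\Omega$.

\begin{lemma}[First variation]\label{lem:variation}
If a set $E$ minimizes $J_Y$ and $X$ is inward, then
\[
\int\big(\div_{\nu_E}X+q(Y)\la X,\nu_E\ra\big)\,d\mu_E\ge0.
\]
\end{lemma}

\begin{proof}
After cutting off $X$ away from $\bar\Omega$ we may assume that
$\spt X\subset W$. For $s\ge0$ the flow $\Phi_s$ of $X$ maps $\bar\Omega$ into
itself. Hence $\Phi_{-s}$ maps $W\setminus\bar\Omega$ into itself. By continuity
in $s$, it maps each of the two disjoint open sets $U_i\setminus\bar\Omega$ into
itself. Thus $\Phi_s(E)$ is admissible for $s\ge0$. The integral is the
derivative of $J_Y(\Phi_s(E))$ at $s=0$.
\end{proof}

\section{The fixed point method}\label{sec:fixed}

In this section we prove that a weak solution exists. No regularity theory is
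involved.

\begin{theorem}\label{thm:weak}
There is a set $E\in\cF$ such that
\begin{equation}\label{eq:weak}
L(X):=\int\big(\div_{\nu_E}X+q(\nu_E)\la X,\nu_E\ra\big)\,d\mu_E=0
\end{equation}
for every smooth vector field $X$ with compact support in $M\setminus\Gamma$.
\end{theorem}

We use Kakutani's theorem \cite{Kakutani} in the following form
\cite{Fan,Glicksberg}. \emph{Let $Q$ be a non-empty compact convex subset of a
Banach space. Assign to each $z\in Q$ a non-empty convex set $T(z)\subset Q$ in
such a way that $\{(z,z'):z'\in T(z)\}$ is closed. Then $z\in T(z)$ for some
$z\in Q$.}

\begin{lemma}[Equilibrium]\label{lem:equilibrium}
Let $\cY_0$ be the convex hull of finitely many elements of $\cY$. There are
$Y\in\cY_0$ and a minimizer $u$ of $J_Y$ such that
$\cD(u,Y)\le\cD(u,Z)$ for all $Z\in\cY_0$.
\end{lemma}

\begin{proof}
Let $Q=\cK\times\cY_0\subset L^1(W)\times\operatorname{span}\cY_0$ and define
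\[
T(u,Y)=\{v:v\text{ minimizes }J_Y\}\times
\Big\{Z\in\cY_0:Z\text{ maximizes }\int_Wu\div Z\text{ over }\cY_0\Big\}.
\]
The first factor is non-empty by the direct method, it is convex because $J_Y$ is
convex, and it lies in $\cF\subset\cK$. The second factor is a face of the
polytope $\cY_0$. The graph of $T$ is closed, because $J_Y(v)$ is lower
semicontinuous in $(v,Y)$ and continuous in $Y$, while $\int_Wu\div Z$ is
continuous in $(u,Z)$. A fixed point of $T$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
\emph{Step 1: the field approaches the normal.} Let $Z_1,Z_2,\dots$ be dense in
$\cY$ with respect to the supremum norm. Let $(u_k,Y_k)$ be given by Lemma
\ref{lem:equilibrium} for the convex hull of $Z_1,\dots,Z_k$. Pass to a
subsequence with $u_k\to u$ as in Lemma \ref{lem:compact}. For each fixed $j$,
\[
\limsup_{k\to\infty}\cD(u_k,Y_k)\le\lim_{k\to\infty}\cD(u_k,Z_j)=\cD(u,Z_j).
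\]
Since $|\cD(u,Z)-\cD(u,Z')|\le P(u)\sup|Z-Z'|$, the infimum over $j$ of the right
side is zero by \eqref{eq:inf}. Hence $\cD(u_k,Y_k)\to0$. By Lemma
\ref{lem:level} and \eqref{eq:defect}, there are sets $E_k$ minimizing $J_{Y_k}$
with
\begin{equation}\label{eq:match}
\int|Y_k-\nu_{E_k}|^2\,d\mu_{E_k}\to0.
\end{equation}

\emph{Step 2: the limit.} Pass to a further subsequence with $E_k\to E\in\cF$ as
in Lemma \ref{lem:compact}. Let $X$ be inward, and apply Lemma
\ref{lem:variation} to $E_k$. The perimeters $P(E_k)$ are bounded, so by
\eqref{eq:match} replacing $q(Y_k)$ with $q(\nu_{E_k})$ causes an error that
tends to zero. Now \eqref{eq:resh} gives
\begin{equation}\label{eq:inequality}
L(X)\ge0\quad\text{for every inward }X.
\end{equation}

\emph{Step 3: removing the constraint.} Write $\mu=\mu_E$ and $\nu=\nu_E$. At a
point of $\partial^*E$ the blow-up of $E$ is a half-space with outward normal
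$\nu$. Since $E$ misses $U_1$ and contains $U_2$, we have $\nu=N$ on
$\partial^*E\cap\partial_1\Omega$ and $\nu=-N$ on
$\partial^*E\cap\partial_2\Omega$. As $\nabla d=-N$ on $\partial\Omega$, this
gives
\begin{equation}\label{eq:contact}
\div_\nu\nabla d+q(\nu)\la\nabla d,\nu\ra=-\sigma
\quad\text{on }\partial^*E\cap(\partial\Omega\setminus\Gamma).
\end{equation}
Let $X$ be any smooth field with compact support in $M\setminus\Gamma$. Choose
$\phi\in\mathcal C_c^\infty(M\setminus\Gamma)$ with $\phi\ge|X|$, and
$\eta\in\mathcal C_c^\infty(-1,1)$ with $\eta(0)=1$ and $\eta'\le0$ on $[0,1)$.
For small $\varepsilon>0$ both fields $\pm X+\eta(d/\varepsilon)\phi\nabla d$ are
inward. We insert them in \eqref{eq:inequality}. The term in which $\eta$ is
differentiated is
$\varepsilon^{-1}\eta'(d/\varepsilon)\,\phi\,(1-\la\nabla d,\nu\ra^2)$, which is
non-positive on $\bar\Omega$. We drop it and let $\varepsilon\to0$. On
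$\partial^*E\cap(\partial\Omega\setminus\Gamma)$ the derivative of $\phi$ does
not contribute, because $\nabla d=\pm\nu$ there. By dominated convergence and
\eqref{eq:contact},
\[
\pm L(X)\ge\int_{\partial\Omega\setminus\Gamma}\phi\,\sigma\,d\mu\ge0.
\]
Thus $L(X)=0$.
\end{proof}

\section{Regularity and the solution of the Plateau problem}\label{sec:plateau}

Fix $E$ as in Theorem \ref{thm:weak}. Write $\mu=\mu_E$ and $\nu=\nu_E$, and let
$S\subset\bar\Omega$ be the support of $\mu$ in $M$. By \eqref{eq:weak}, Theorem
\ref{thm:allard} applies to $\mu$. In particular the density
$\Theta(x)=\lim_{r\to0}\mu(B_r(x))/(\omega_{n-1}r^{n-1})$ exists and is finite
everywhere.

\begin{lemma}[Density on $\partial\Omega$]\label{lem:density}
We have $\Theta=\frac12$ on $\Gamma$ and $\Theta\le1$ on
$\partial\Omega\setminus\Gamma$.
\end{lemma}

\begin{proof}
Let $x\in\partial\Omega$. Take Fermi coordinates $y$ for $\partial\Omega$,
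centered and orthonormal at $x$, with $y_n=d$. If $x\in\Gamma$, arrange that
$\Gamma$ corresponds to $A=\{y_{n-1}=y_n=0\}$. Near $0$ the sets
$\Omega,U_1,U_2,W$ then agree with cones $\Omega'=\{y_n>0\},U_1',U_2',W'$. If
$x\notin\Gamma$, one of the $U_i'$ is empty.

\emph{Step 1: a blow-up is a minimizing cone.} Let $r_j\to0$ and
$E^j=r_j^{-1}E$. The rescaled metrics converge to the Euclidean one, and the
perimeter of $E^j$ in $W'\cap B_R$ tends to $\Theta(x)\omega_{n-1}R^{n-1}$ for
every $R$. Along a subsequence, $E^j\to E'$ in $L^1_{\rm loc}(\mathbb R^n)$ and
$\Hm(\partial B_R\cap(E^j\Delta E'))\to0$ for almost every $R$. Let $\mu'$ and
$\nu'$ be the Euclidean perimeter measure and normal of $E'$ in $W'$.

Suppose that $G\Delta E'$ is a bounded subset of $\Omega'$. After scaling back,
we use $(G\cap B_R)\cup(E^j\setminus B_R)$ as a competitor in \eqref{eq:F}. In
the rescaled inequality the volume term is $O(r_j)$, and the perimeter created on
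$\partial B_R$ tends to zero. Using also lower semicontinuity, we get
\[
\mu'(B_R)\le\Theta(x)\omega_{n-1}R^{n-1}\le|D\chi_G|(W'\cap B_R)
\]
for almost every $R$ with $G\Delta E'\subset\subset B_R$. So $E'$ minimizes
perimeter in $W'$ among all such $G$. The choice $G=E'$ shows that
\begin{equation}\label{eq:ratio}
\mu'(B_R)=\Theta(x)\omega_{n-1}R^{n-1}\quad\text{for all }R>0.
\end{equation}
The flow of a compactly supported radial field $\zeta(|y|)y$ preserves the cones
$\Omega'$ and $U_i'$. Hence the first variation of $\mu'$ vanishes on such
fields. The monotonicity identity \cite[\S17]{Simon} uses no other fields, so
\[
\frac{\mu'(B_R)}{R^{n-1}}-\frac{\mu'(B_r)}{r^{n-1}}
=\int_{B_R\setminus B_r}\frac{\la y,\nu'\ra^2}{|y|^{n+1}}\,d\mu'.
\]
By \eqref{eq:ratio}, $\la y,\nu'\ra=0$ holds $\mu'$-almost everywhere.

\emph{Step 2: the cone consists of half-planes.} Near
$\overline{\Omega'}\setminus A$ write
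$(y_{n-1},y_n)=\rho(\cos\theta,\sin\theta)$, with $0\le\theta\le\pi$ on
$\overline{\Omega'}\setminus A$. Let $K=\partial_\theta$ be the rotation field
about $A$. For $0\le\zeta\in\mathcal C_c^\infty(0,\infty)$ consider
\[
X=\zeta(|y|)\Big(\frac\pi2-\theta\Big)K.
\]
This field points weakly into $\Omega'$ both at $\theta=0$ and at $\theta=\pi$.
As in Lemma \ref{lem:variation}, minimality gives
$\int\div_{\nu'}X\,d\mu'\ge0$. (First cut off $X$ at distance $\varepsilon$ from
$A$. Since $|X|=O(\rho)$, the derivatives of the resulting fields are uniformly
bounded. Since $\mu'(A)=0$, we may let $\varepsilon\to0$.)

Let $K^\top$ be the part of $K$ orthogonal to $\nu'$. The field $K$ is Killing,
so $\div_{\nu'}K=0$. Moreover $\nabla\theta=K/\rho^2$, and $\la y,K^\top\ra=0$
because $y$ is orthogonal to both $K$ and $\nu'$. Therefore
\[
\div_{\nu'}X=-\zeta(|y|)\,|K^\top|^2/\rho^2 .
\]
It follows that $\nu'$ is parallel to $K$ almost everywhere. So in $\Omega'$ the
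function $\chi_{E'}$ depends only on $\theta$, and it has finitely many jumps
since $\mu'(B_1)<\infty$. Thus $\mu'$ is the area measure of $m\ge0$ half-planes
$\{\theta=\theta_i\}$, where $0\le\theta_1<\dots<\theta_m\le\pi$, and
$\chi_{E'}$ jumps across each of them. By \eqref{eq:ratio}, $\Theta(x)=m/2$.

\emph{Step 3: counting.} Suppose that $\gamma=\theta_{i+1}-\theta_i<\pi$ for some
$i$. Let $\tau$ be the open triangle in the $(y_{n-1},y_n)$-plane with a vertex
at $0$ and sides of length one in the directions $\theta_i$ and $\theta_{i+1}$.
Replacing $E'$ with $E'\Delta\big((0,\ell)^{n-2}\times\tau\big)$ changes the
perimeter by
\[
\big(2\sin(\gamma/2)-2\big)\ell^{n-2}+2(n-2)|\tau|\,\ell^{n-3}.
\]
This is negative for large $\ell$, contrary to minimality. Hence $m\le2$. If
$x\in\Gamma$, then $\chi_{E'}$ takes different values just below $\theta=0$ and
just beyond $\theta=\pi$. In that case $m$ is odd, so $m=1$.
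\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $E\in\cF$, the set $E\cap\Omega$ satisfies \eqref{eq:almost}. By Theorem
\ref{thm:interior}, $S\cap\Omega$ is a $\mathcal C^{1,\alpha}$ hypersurface
outside a relatively closed set $S_0$ that has dimension at most $n-8$ and is
empty if $n\le7$. By Lemma \ref{lem:density} and Theorem \ref{thm:allard}, $S$
is a $\mathcal C^{1,\alpha}$ hypersurface near each of its points in
$\partial\Omega\setminus\Gamma$, and a $\mathcal C^{1,\alpha}$ hypersurface with
boundary $\Gamma$ near each point of $\Gamma$. Hence the singular set $S_0$ is a
compact subset of $\Omega$.

Near a point of $S\setminus(S_0\cup\Gamma)$, the function $\chi_E$ is constant on
either side of $S$, and the two constants differ. So $\mu$ is the area measure of
$S$, and $\nu$ is a continuous unit normal on $S\setminus(S_0\cup\Gamma)$. Near
any point of $S\setminus S_0$, write $S$ as the graph of a
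$\mathcal C^{1,\alpha}$ function $w$ over a ball, or over a half-ball with $w=0$
on the flat face if the point lies on $\Gamma$. Then \eqref{eq:weak} says that
$w$ is a weak solution of an elliptic equation
$\partial_i\big(a^i(y,w,Dw)\big)=b(y,w,Dw)$ with smooth $a^i$ and $b$. By
difference quotients and Schauder theory \cite[Chapters 6 and 8]{GT}, $w$ is
smooth, up to the flat face in the second case. So $S\setminus S_0$ is smooth up
to $\Gamma$ and satisfies $\mc_S+q(\nu)=0$.

Suppose that $x\in S\cap(\partial\Omega\setminus\Gamma)$. The restriction of $d$
to $S$ has a minimum at $x$. By \eqref{eq:contact}, at this point
\[
0\le\Delta_Sd=\div_\nu\nabla d-\mc_S\la\nabla d,\nu\ra=-\sigma<0,
\]
which is impossible. Thus $S\cap\partial\Omega=\Gamma$.

The function $\chi_E$ is locally constant on $W\setminus S$, and $S$ has zero
volume. We may therefore represent $E\cap\Omega$ by an open set with relative
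boundary $\Sigma=S\setminus\Gamma$. This set contains all points of $\Omega$ near
any point of $\partial_2\Omega$, and none near any point of $\partial_1\Omega$.
So the oriented boundary of $\Omega\setminus E$ is $\partial_1\Omega-\Sigma$,
which completes (a). Statement (b) is \eqref{eq:weak}, and (c) and (d) were shown
above.
\end{proof}

\begin{remark}
The form of $q$ played no role. The same proof solves $\mc_\Sigma+q(\nu)=0$ for
any smooth $q:TM\to\mathbb R$ with $\mc_{\partial\Omega}+q(N)>0$ on
$\partial_1\Omega$ and $\mc_{\partial\Omega}-q(-N)>0$ on $\partial_2\Omega$. The
constant $C$ is then the maximum of $|q|$ on the unit ball bundle over
$\bar\Omega$. Extensions of this kind are also noted in \cite[\S1]{E}.
\end{remark}

\appendix

\section{Results quoted from geometric measure theory}\label{sec:gmt}

The two classical results below are used only in Section \ref{sec:plateau}. In
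both, $\alpha$ denotes some number in $(0,1)$.

\begin{theorem}[Interior regularity]\label{thm:interior}
Let $E$ have finite perimeter in $\Omega$ and satisfy \eqref{eq:almost} for some
constant $C$. Then $\Omega\cap\spt|D\chi_E|$ is an embedded
$\mathcal C^{1,\alpha}$ hypersurface outside a relatively closed set that has
Hausdorff dimension at most $n-8$ and is empty if $n\le7$.
\end{theorem}

See \cite{Tamanini} or \cite[Part III]{Maggi} for the Euclidean case. In a chart,
the Riemannian perimeter is the Euclidean integral of $(a^{ij}\nu_i\nu_j)^{1/2}$
with $a^{ij}=(\det g)g^{ij}$. The general case is therefore contained in
\cite[Theorem 1.1]{Simmons}.

\begin{theorem}[Allard]\label{thm:allard}
Let $\Gamma^{n-2}\subset M$ be a smooth closed embedded submanifold, and let
$\mu$ be the restriction of $\Hm$ to a bounded $(n-1)$-rectifiable set of finite
measure with approximate unit normal $\nu$. Suppose that there is a constant $c$
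such that $|\int\div_\nu X\,d\mu|\le c\int|X|\,d\mu$ for all smooth $X$ with
compact support in $M\setminus\Gamma$.
\begin{enumerate}
\item[(i)] The density $\Theta(x)$ of $\mu$ exists and is finite at every
$x\in M$.
\item[(ii)] If $x\in\spt\mu\setminus\Gamma$ and $\Theta(x)\le1$, then near $x$
the set $\spt\mu$ is an embedded $\mathcal C^{1,\alpha}$ hypersurface.
\item[(iii)] If $x\in\Gamma$ and $\Theta(x)=\frac12$, then near $x$ the set
$\spt\mu$ is an embedded $\mathcal C^{1,\alpha}$ hypersurface with boundary
$\Gamma$.
\end{enumerate}
\end{theorem}

For points off $\Gamma$ see \cite{AllardI} or \cite[\S17, \S24]{Simon}. For
points on $\Gamma$ see \cite[3.5 and \S4]{AllardB} or \cite{Bourni}. These
sources treat Euclidean space in any codimension. They apply after a neighborhood
of $\spt\mu\cup\Gamma$ is embedded isometrically in a Euclidean space, which adds
a bounded term to the mean curvature. When $n=2$, statement (i) on $\Gamma$ is
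the usual monotonicity formula, since a radial field vanishes at its center.
Statements (ii) and (iii) then follow from the case $n=3$ by taking the product
with a circle.

\end{document}
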